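# Space-Aware Reconfiguration of Unlabeled Discs: The Square-Root Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We are given start and target configurations of $n$ indistinguishable unit discs in the plane. The target configuration may be translated, after which each disc must reach a target by one collision-free straight-line move. The goal is to minimize the radius of a disc that encloses the whole process. Halperin, van Kreveld, Miglioli-Levy and Sharir introduced this problem, showed that $O(n)$ times the sum of the radii of the two configurations always suffices, and conjectured that even deciding feasibility is NP-hard.

We determine the worst-case space and the approximability of the problem, both up to lower-order factors. A polynomial-time algorithm achieves $O(\sqrt n\log n)$ times the sum of the radii. Some instances require $\Omega(\sqrt n)$ times this sum, even if the target configuration may also be rotated. Deciding feasibility is NP-complete, and for every $\varepsilon>0$ it is NP-hard to approximate the minimum radius within a factor of $n^{1/2-\varepsilon}$.

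**Keywords:** Motion planning, Disc reconfiguration, Smallest enclosing disc, Hardness of approximation

## 1 Introduction

Suppose that $n$ identical discs lie on a table and have to be arranged into a prescribed pattern. Each disc may be pushed once, along a straight line, while the others stay put. It does not matter which disc ends up where, or where on the table the pattern is assembled. How large must the table be? Halperin, van Kreveld, Miglioli-Levy and Sharir [9] posed this question, under the name *space-aware reconfiguration*, with assembly planning and object rearrangement in mind.

We use their terminology. A *valid configuration* is a finite set of points at mutual distance at least $2$, regarded as centers of unit discs. Let $S$ (the *starts*) and $T$ (the *targets*) be valid configurations of $n\ge2$ points each. An *itinerary* consists of orderings $s_1,\dots,s_n$ of $S$ and $t_1,\dots,t_n$ of $T$; its $i$th move slides a disc along the segment $s_it_i$. A stationary disc *blocks* a move if its center is at distance less than $2$ from the segment. The itinerary is *valid* if, for every $i$, the $i$th move is blocked neither by an $s_j$ with $j>i$ nor by a $t_j$ with $j<i$. The problem UST asks whether a valid itinerary exists. A vector $v$ is a *valid translation* if one exists from $S$ to $T+v$.

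Let $r(P)$ be the radius of the smallest disc enclosing $P$, and put
$$r=r(S)+r(T),\qquad \mathrm{OPT}=\inf\{\,r(S\cup(T+v)) : v\text{ is a valid translation}\,\}.$$
A disc that contains the start and target discs contains all the moves, so $\mathrm{OPT}+1$ is the radius of the table. Clearly $\mathrm{OPT}\ge r/2$.

It is shown in [9] that $\mathrm{OPT}=O(rn)$, and that $\mathrm{OPT}=O(r/\sqrt\varepsilon)$ if the points of each configuration are at least $2+\varepsilon$ apart. That paper leaves open whether any superconstant factor is needed, and it conjectures that UST is NP-hard.

**Contribution.** We settle both questions, and the exponent $1/2$ governs the answers.

In Section 4 we compute, in polynomial time, a valid translation with enclosing radius $O(r\sqrt n\log n)$. This is an $O(\sqrt n\log n)$-approximation of OPT. The method of [9] sorts the discs in a direction that keeps clear of the common tangents of all nearly touching pairs. We tolerate $O(\sqrt n)$ offending pairs instead, and choose the matching by a recursion that alternates between splitting in space and splitting in time.

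In Section 5 we construct instances with $r=O(\sqrt n)$ and $\mathrm{OPT}=\Omega(n)$. The algorithm is therefore worst-case optimal up to a logarithmic factor. The lower bound also holds when $T$ may undergo an arbitrary rigid motion, a variant proposed in [9].

In Section 6 we prove that UST is NP-complete, and that OPT is NP-hard to approximate within $n^{1/2-\varepsilon}$. The same inapproximability holds for the other two objectives of [9]: the length of the translation and the area of the axis-aligned bounding rectangle.

## 2 Related Work

**Counting moves.** For fixed $S$ and $T$, Abellanas et al. [1] showed that $2n-1$ straight-line moves always suffice. Dumitrescu and Jiang [6] showed that $\lfloor 5n/3\rfloor-1$ are sometimes necessary. Their construction places tangent discs on a slightly curved arc facing the targets, so that neighbors block each other. Our fences (Section 5) and arcs (Section 6) build on this idea. Bounds for lifting and for sliding along curves appear in [3, 4].

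**Hardness.** The single-move problem is NP-hard when each disc comes with a list of permitted targets [1]. Minimizing the number of moves is also NP-hard [6], on instances in which some discs do not move and others may move repeatedly. As noted in [9], neither result covers UST.

Single moves along arbitrary curves have been studied for labeled objects [8] and for squares [10], and there is a counterpart for tokens on graphs [5]. Abrahamsen and Halperin [2] ask about such moves for unlabeled discs. These models differ from ours, and we know of no earlier improvement on the unlabeled bounds of [9].

| | Previously [9] | This paper |
|---|---|---|
| Worst-case $\mathrm{OPT}/r$, upper bound | $O(n)$ | $O(\sqrt n\log n)$ |
| Worst-case $\mathrm{OPT}/r$, lower bound | $\Omega(1)$ | $\Omega(\sqrt n)$ |
| Deciding UST | open | NP-complete |
| Hardness of approximating OPT | open | $n^{1/2-\varepsilon}$ |

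## 3 Preliminary Analysis

An itinerary *handles* a start when a disc leaves it, and a target when a disc arrives at it. Let $a,b$ be two starts or two targets, with $a$ handled before $b$. Their *critical move* is the move out of $a$ if they are starts, and the move into $b$ if they are targets. They *conflict* if this move is blocked by the disc at the other point. An itinerary is valid exactly when no pair conflicts.

Let $0<\theta\le1/3$. A move is *$\theta$-flat* if its direction is $(1,\sigma)$ with $|\sigma|\le\theta$. Two points of the same configuration form a *$\theta$-link* if their difference $\Delta$ satisfies
$$|\Delta_x|<\theta|\Delta_y|\qquad\text{and}\qquad|\Delta_y|<2.2 .$$
A link has length less than $3$. We call the $y$-coordinate of a point its *height*.

**Lemma 3.1.** *Let $a,b$ be as above, let $\Delta=b-a$, and let $d\ne0$ be the direction of their critical move.*

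*(i) If they conflict, then $\langle\Delta,d\rangle>0$. The converse holds when $|\Delta|=2$.*

*(ii) If they conflict and the move is $\theta$-flat, then $|\Delta_y|<2.2+\theta|\Delta_x|$.*

*(iii) If they conflict, the move is $\theta$-flat, and $\Delta_x\le0$, then they form a $\theta$-link.*

*Proof.* For starts, consider the distance from $a+\tau d$ to $b$. For targets, consider the distance from $b-\tau d$ to $a$. In both cases its square is $|\Delta|^2-2\tau\langle\Delta,d\rangle+\tau^2|d|^2$. Since $|\Delta|\ge2$, this gives (i).

For $d=(1,\sigma)$, a conflict implies $|\Delta_y-\sigma\Delta_x|<2\sqrt{1+\sigma^2}<2.2$, which gives (ii).

If also $\Delta_x\le0$, then (i) yields $|\Delta_x|<\sigma\Delta_y\le\theta|\Delta_y|$. In particular $\sigma$ and $\Delta_y$ have the same sign, so $|\Delta_y|\le|\Delta_y-\sigma\Delta_x|<2.2$. ∎

Thus, if all moves are flat and a configuration has no links, handling it from right to left causes no conflict.

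## 4 Computing a Short Valid Translation

**Theorem 4.1.** *Let $S$ and $T$ be valid configurations of $n$ points each, whose smallest enclosing discs are concentric. A valid translation of length $O(r\sqrt n\log n)$, and a valid itinerary for it, can be computed in polynomial time. In particular, OPT can be approximated within $O(\sqrt n\log n)$.*

Place the common center at the origin. Comparing areas gives $n\le(r(S)+1)^2\le4r(S)^2$, and likewise for $T$, so $r\ge\sqrt n$. Put
$$\theta=\frac1{20\lceil\sqrt n\rceil},\qquad w=3+2r\theta .$$
Then $w\sqrt n\le4r$. Throughout this section, a link is a $\theta$-link.

### 4.1 Links and Chains

By an area argument, each point has at most $15$ other points of its configuration within distance $3$. So $S$ and $T$ together contain at most $15n$ such pairs.

Consider, as candidates for the $x$-axis, the directions at angles $2\arctan(2j\theta)$, for $0\le j<1/(2\theta)$. They lie in $[0,\pi/2)$ and are at least $2\theta$ apart, so each pair is a link for at most one candidate. We choose a candidate for which the total number of links is
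$$K\le30n\theta\le1.5\sqrt n .$$
The horizontal extents of all the links then sum to at most $2.2\theta K\le66n\theta^2<1/5$.

A *chain* is a connected component of the graph of links; it may be a single point. For points $a,b$ in different chains of the same configuration, write $b\to a$ if
$$x_b>x_a\qquad\text{and}\qquad|y_b-y_a|<2.2+\theta(x_b-x_a).$$

**Lemma 4.2.** *Each chain is a path along which the height increases by more than $1.98$ per link. The chains of each configuration can be ordered so that, whenever $b\to a$, the chain of $b$ precedes the chain of $a$.*

*Proof.* Call two points *near* if $|\Delta_x|\le1/5$ and $|\Delta_y|\le2.3$. This forces $|\Delta_y|>1.98$. The near neighbors above a point lie in a box of diameter less than $2$, so there is at most one, and the same holds below. Hence the graph of near pairs is a disjoint union of $y$-monotone paths. Links are near pairs, which proves the first claim.

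Suppose that the arrows form a simple directed cycle of chains. Joining consecutive arrows along links gives a closed walk. Every arrow strictly decreases $x$, while the links change $x$ by less than $1/5$ in total. So every arrow on the walk has horizontal extent less than $1/5$, and is therefore a near pair. We obtain a closed walk in a forest that traverses the edge of some arrow exactly once, which is impossible. ∎

Fix such an order on each side, and call it the *chain order*.

### 4.2 Schedules

We consider the translations $v=(R,\lambda)$ with $\lambda\in[0,\Lambda]$, where
$$\Lambda=150\,r\lceil\log_{4/3}n\rceil,\qquad R=r+\frac{\Lambda+r}{\theta}.$$
All of them have length $O(r\sqrt n\log n)$. Since $|t-s|\le r$ for $s\in S$ and $t\in T$, every move from $S$ to $T+v$ is $\theta$-flat. The *rise* of the move from $s$ to $t+v$ is $\lambda+y_t-y_s$.

For a link $e$ with upper end $a$ and lower end $b$, put $\kappa=(x_a-x_b)/(y_a-y_b)$ and $\lambda_e=-\kappa R$. A move of rise $g$ has vector $d=(R+\xi,g)$ with $|\xi|\le r$, and
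$$\langle a-b,d\rangle=(y_a-y_b)(g-\lambda_e+\kappa\xi),\qquad|\kappa\xi|<w. \tag{1}$$

A *subproblem* of size $m\ge1$ is a pair $P=(S',T')$ with $S'\subseteq S$, $T'\subseteq T$ and $|S'|=|T'|=m$. Chains always refer to $S$ and $T$. The links of $P$ are those with both ends in $P$. A *schedule* for $P$ at $\lambda$ is an itinerary from $S'$ to $T'+v$ with the following two properties.

- **(A)** If two points on the same side lie in different chains and differ in height by at most $w$, then the one in the earlier chain is handled first.
- **(B)** For each link $e$ of $P$, either the upper end is handled first and the critical move has rise at least $\lambda_e+w$, or the lower end is handled first and the critical move has rise at most $\lambda_e-w$.

**Lemma 4.3.** *Every schedule for $(S,T)$ is a valid itinerary.*

*Proof.* The ends of a link do not conflict, by (B), (1) and Lemma 3.1(i). Other pairs in one chain have $|\Delta_y|>3.9$ and $|\Delta_x|<1/5$, so they do not conflict, by Lemma 3.1(ii).

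Suppose that $a$ and $b$ lie in different chains, $a$ is handled first, and they conflict. Parts (ii) and (iii) of Lemma 3.1 give $b\to a$. Since $|x_b-x_a|\le2r$, their heights differ by less than $w$. This contradicts (A). ∎

A subproblem has a *gap* if one of its sides splits into two nonempty sets, with every point of the upper set more than $3w$ higher than every point of the lower set. We then split the other side by height into sets of the same sizes, breaking ties arbitrarily. This gives an *upper subproblem* $(S_1,T_1)$ and a *lower subproblem* $(S_2,T_2)$.

**Lemma 4.4.** *If the upper and the lower subproblem have schedules at $\lambda$, then so does their union.*

*Proof.* We interleave the two schedules. Suppose first that the gap is in the targets. Then (A) and (B) impose nothing between $T_1$ and $T_2$.

By monotonicity, each chain has at most one link $e$ between $S_1$ and $S_2$. Its upper end $a$ is in $S_1$ and its lower end $b$ is in $S_2$. The rise of the move out of $a$ exceeds the rise of the move out of $b$ by more than $3w-2.2>2w$. So the former is at least $\lambda_e+w$, or the latter is at most $\lambda_e-w$. Hence at least one order of $a$ and $b$ satisfies (B), and we fix such an order.

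Let $y_0$ be a height that weakly separates $S_1$ from $S_2$. Let $Z_i$ consist of the points of $S_i$ whose height is within $w$ of $y_0$. Every constraint between $S_1$ and $S_2$ involves a point of $Z_1$ and a point of $Z_2$. The heights of any two points of $Z_i$ differ by at most $w$. So, by (A), the $i$th schedule handles $Z_i$ chain by chain, in chain order.

Sort $Z_1\cup Z_2$ by chain order. Within one chain, put all its points of $Z_1$ before all its points of $Z_2$, or the other way round, according to the order fixed for its link (arbitrarily if there is none). Within each of these groups, keep the order of the relevant schedule. The resulting order agrees with both schedules, so it extends to an interleaving of them. This interleaving satisfies (A) and (B).

If the gap is in the starts, the crossing links join targets. The rise of the move into the lower end then exceeds the rise of the move into the upper end by more than $2w$. For targets, the critical move is the later one, so again one of the two orders satisfies (B). The rest of the argument is unchanged. ∎

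### 4.3 Bounding the Set of Bad Translations

For a subproblem $P=(S',T')$, let $g^-$ and $g^+$ be the minimum and maximum of $y_t-y_s$ over $S'\times T'$. The *window* of a link $e$ of $P$ is the open interval
$$(\lambda_e-w-g^+,\ \lambda_e+w-g^-).$$
All windows of $P$ have the same length, and a window can only shrink when we pass to a subproblem of $P$.

For a closed interval $I$, a link of $P$ is *active* if its window meets $I$. An inactive link has a *safe order*: upper end first if $I$ lies to the right of the window, and lower end first otherwise. This order satisfies (B) for all $\lambda\in I$, however the points of $P$ are matched.

The *blocks* of $(P,I)$ are the connected components of the points of $P$ under the active links. On each side, list the blocks in chain order, arranging the blocks of one chain so that every inactive link is in its safe order. This is possible because the links form a forest. Writing out the points block by block gives the two *lists* of $(P,I)$.

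**Lemma 4.5.** *Let $P$ have size $m$ and have $k$ active links for $I$. Then $P$ has a schedule at every $\lambda\in I$ outside a set of measure at most $24wk\log_{4/3}m$.*

*Proof.* We use induction on $m$ and distinguish three cases.

*Case 1: $k=0$.* This includes $m=1$. The blocks are single points, and the two lists form a schedule at every $\lambda\in I$.

*Case 2: $P$ has a gap.* The upper and lower subproblems have at most $k$ active links in total. Apply the induction hypothesis to both, and then Lemma 4.4.

*Case 3: $k\ge1$ and $P$ has no gap.* The heights on each side span at most $3w(m-1)$, so each window has length at most $6wm$. Let $W_1,\dots,W_k$ be the windows of the active links, from left to right, and put $p=\lceil m/4\rceil$. *Discard* $W_p,W_{2p},\dots$. Their total length is at most $(k/p)\cdot6wm\le24wk$.

For $0\le i\le k/p$, let $J_i$ be the closed interval of points of $I$ that lie to the right of $W_{ip}$ and to the left of $W_{(i+1)p}$. A condition is omitted if its window does not exist. The intervals $J_i$ cover the undiscarded part of $I$. Since the windows have equal length, only those with index strictly between $ip$ and $(i+1)p$ can meet $J_i$. So the numbers $k_i$ of active links for the intervals $J_i$ satisfy
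$$k_i\le p-1,\qquad\sum_ik_i\le k .$$

Fix a nonempty $J_i$ and form the lists of $(P,J_i)$. There are at most $k_i$ indices $j$ for which cutting both lists after position $j$ would split a block. The interval $[m/4,3m/4]$ contains at least $\lfloor m/2\rfloor\ge p$ integers. So for some $j$ in this interval no block is split.

The first $j$ points of the two lists form a subproblem $P'$, and the remaining points form a subproblem $P''$. For $\lambda\in J_i$, a schedule for $P'$ followed by a schedule for $P''$ is a schedule for $P$. Indeed, (A) holds across the cut because the lists follow the chain order, and every link across the cut is inactive and in its safe order.

Both $P'$ and $P''$ have size at most $3m/4$, and together they have at most $k_i$ active links for $J_i$. By induction, the total exceptional measure is at most
$$24wk+\sum_i24wk_i\log_{4/3}(3m/4)\le24wk\log_{4/3}m .\qquad∎$$

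*Proof of Theorem 4.1.* Apply Lemma 4.5 to $(S,T)$ and $I=[0,\Lambda]$. Since $wK\le6r$, the exceptional set has measure at most $144r\log_{4/3}n<\Lambda$. By Lemma 4.3, every other $\lambda\in I$ gives a valid translation.

The proof of Lemma 4.5 is a recursive procedure of depth at most $n$. At each depth, a link is active in at most one call. A call with $k$ active links has at most $2(k+1)$ children, and none if $k=0$. So there are $O(nK+1)$ calls. We collect the discarded windows, choose $\lambda\in I$ outside their union, and follow the recursion to build the schedule.

For rational input, we may replace $r$ by a rational number in $[r,2r]$, and all the arithmetic is then rational. The approximation ratio follows from $\mathrm{OPT}\ge r/2$. ∎

## 5 A Lower Bound on the Space

**Theorem 5.1.** *For every sufficiently large $n$ there are valid configurations $S$ and $T$ of $n$ points, with $r(S)+r(T)=O(\sqrt n)$, such that the following holds. If $T'$ is any congruent copy of $T$ and there is a valid itinerary from $S$ to $T'$, then $r(S\cup T')\ge n/40$.*

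### 5.1 Fences and Gates

Let $1\le h\le\Gamma$ be integers, and put $\eta=1/(100\Gamma)$. A *fence* consists of points $a_{-h},\dots,a_h$ with
$$a_0=(0,0),\qquad a_i-a_{i-1}=2(\sin\psi_i,\cos\psi_i),\qquad\psi_i=2\arctan\frac{i\eta}{2h}.$$
A *gate* is defined in the same way, except that $i$ is replaced by $i-1$ in the formula for $\psi_i$ when $i\ge1$. So the angles increase strictly, except that a gate has $\psi_0=\psi_1=0$. The point $a_0$ of a gate is its *door*.

All coordinates are rational. We have $|\psi_i|\le\eta$, and $a_i$ lies within $1/50$ of $(0,2i)$. The fence or gate *faces* the direction $(1,0)$, and its *shadow* is the rectangle $[1,\Gamma]\times[-h,h]$. We also use translated and rotated copies.

**Lemma 5.2.** *Suppose that a fence or gate is part of $S$, and that in a valid itinerary the first of its discs to move goes to a point $t$ of its shadow. Then it is a gate, the disc is its door, and $t$ lies on the line through the door in the facing direction.*

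*Proof.* Let $a_i$ be the disc. Its move points to the right; let $\sigma$ be the slope. By Lemma 3.1(i), the lower neighbor, if there is one, forces $\sigma\ge-\tan\psi_i$. The upper neighbor, if there is one, forces $\sigma\le-\tan\psi_{i+1}$.

If $|i|<h$, this gives $\psi_{i+1}\le\psi_i$, so $a_i$ is a door and $\sigma=0$. If $i=h$, the move descends by at least $1/2$ over a horizontal distance of at most $2\Gamma$. Then $\sigma\le-1/(4\Gamma)<-\tan\eta$, a contradiction. The case $i=-h$ is symmetric. ∎

In particular, no valid itinerary exists if all the targets lie in the shadow of one fence.

### 5.2 Spirals

Let $3\le\mu\le\rho$ be integers and let $o$ be a point. For $j=1,\dots,\mu$, choose a rational unit vector $u_j$ whose angle is within $1/(2\mu)$ of $2\pi j/\mu$. Take a fence with $h=2\rho$ and $\Gamma=50\rho^2$ that faces $u_j$ and has its middle point at
$$o-L_ju_j,\qquad L_j=2\rho+j(32\rho/\mu+4).$$
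The union of these fences is a *spiral* with center $o$. It has $\mu(4\rho+1)$ points.

**Lemma 5.3.** *The spiral lies within distance $44\rho$ of $o$, and points of different fences are more than $3$ apart. Suppose that $|z-o|\le\mu\rho/4$. Then some $u_j$ makes an angle of at most $4/\mu$ with $z-o$, and the shadow of the $j$th fence contains the closed disc of radius $\rho$ about $z$. (For $z=o$, every $j$ qualifies.)*

*Proof.* The first claim follows from $L_j\le38\rho$.

For $j<j'$, the angle between $u_j$ and $u_{j'}$ is at most $8(j'-j)/\mu$. Project onto $-u_{j'}$, with $o$ as the origin. The $j$th fence projects to values at most $L_j+32\rho(j'-j)/\mu+1/50$, and the $j'$th fence to values at least $L_{j'}-1/50$. The difference exceeds $3$.

Finally, the $u_j$ closest in direction to $z-o$ makes an angle of at most $(\pi+1/2)/\mu\le4/\mu$ with it. The component of $z-o$ orthogonal to $u_j$ has length at most $\rho$, and its component along $u_j$ lies in $[0,\rho^2/4]$. Since $2\rho\le L_j\le38\rho$, the disc lies in the shadow. ∎

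*Proof of Theorem 5.1.* Put $\rho=\lceil\sqrt{2n}\rceil$ and $\mu=\lfloor n/(4\rho+1)\rfloor$. Let $T$ consist of $n$ points of a $\lceil\sqrt n\rceil\times\lceil\sqrt n\rceil$ grid of spacing $2$, so that $r(T)\le\rho$. Let $S$ be a spiral with center $o$, completed to $n$ points by a row of at most $4\rho$ discs next to it. Then $r(S)=O(\sqrt n)$.

Let $z$ be the center of the smallest enclosing disc of $T'$. By Lemmas 5.2 and 5.3, a valid itinerary requires $|z-o|>\mu\rho/4=(1/16-o(1))n$. Hence $r(S\cup T')\ge(1/32-o(1))n$. ∎

## 6 Hardness

**Theorem 6.1.** *For inputs with rational coordinates, UST is NP-complete. For every fixed $0<\varepsilon<1/2$, it is NP-hard to approximate OPT within a factor of $n^{1/2-\varepsilon}$.*

We reduce from 3-PARTITION. Its input consists of positive integers $c_1,\dots,c_{3m}$ and $B$, with $B/4<c_i<B/2$ and $\sum c_i=mB$. The question is whether the $c_i$ can be split into $m$ groups of sum $B$. This is NP-complete even when the numbers are written in unary [7].

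The construction has three layers. Two spirals rule out all moderately long translations. Two gates align the remaining short translations vertically. A small core then encodes 3-PARTITION as an interleaving of sequences, in the spirit of hardness proofs for the shuffle of words [11].

### 6.1 The Construction

Put $N=2mB$. Let $k\ge CN$ be a multiple of $400$, where $C$ is a sufficiently large absolute constant. Set
$$\rho=20k,\qquad\mu=k/400,\qquad q=2\cdot10^6N\rho,\qquad X=\frac{q^2+1}{2q}.$$
Then $10^6N\rho\le X\le10^6N\rho+1$. For large $C$ we have $9X\le k^2/400$ and $4/\mu\le\rho/X$.

**The starts.** They consist of three kinds of parts.

*The core.* Let $\alpha=4\arctan(1/q)$ and $p_j=X(-\cos j\alpha,\sin j\alpha)$. These points are rational. Since $\sin(\alpha/2)=1/X$, consecutive ones are at distance $2$. The *item* for $c_i$ consists of:

- an *arc* of $c_i+1$ consecutive points $p_j$;
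- a *tail* of $c_i-1$ points, at distances $2,4,\dots$ directly to the left of the lowest point of the arc.

The arcs are laid out from $j=0$ upwards, with one unused index between consecutive arcs. All indices are less than $2N$. The core has $N$ points and lies in $[-X-N,-X+1]\times[0,4N]$. Points of different items differ in height by more than $3.9$.

*The gates.* Two gates $G_1,G_2$ face right and have $h=\lceil X/4\rceil$ and $\Gamma=\lceil4X\rceil$. Their doors are at $(-2X,1/10)$ and $(-3X,3/10)$, respectively.

*The spirals.* Take two spirals with parameters $\rho,\mu$ and centers $o^\pm=(-8X,\pm X)$. In each, delete every fence whose facing direction makes, with the line through the center and the origin, an acute or zero angle of tangent at most $7\rho/X$.

Altogether $n=|S|\le0.4k^2+O(Nk)\le k^2/2$.

**The targets.** The *spine* has one target at each of $x=0,-2,-4,\dots$, with the following heights, in this order:

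1. $N$ *core targets*: $B$ *high* ones of height $6/5$ followed by $B$ *low* ones of height $0$, repeated $m$ times;
2. the *first key*, of height $1/10$, followed by $2k+4$ targets of height $0$;
3. the *second key*, of height $3/10$, followed by $2k$ targets of height $0$.

The remaining targets form columns $\ell=1,2,\dots$. Column $\ell$ lies $2\ell$ to the left of the last spine target and has the heights $\frac65(\ell-2j)$, for $0\le j\le\ell$. We add these points column by column until $|T|=n$. At most $k$ columns are needed.

So $T$ lies within $\rho$ of the origin, and its heights are at most $6k/5$ in absolute value. Both configurations are valid and lie within $9X$ of the origin. They can be written down in time polynomial in $k$.

We record two facts, which hold for every translation with $|v|\le1200\rho$.

**(F1)** Every move from $S$ to $T+v$ is $\frac13$-flat. (The steepest moves come from the ends of $G_1$, with slope about $1/4$.)

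**(F2)** Suppose that $v_y=0$, that $p_j,p_{j+1}$ belong to an arc, and that the first of them to move goes to a core target $t\in T+v$. Then they do not conflict if and only if $p_{j+1}$ moves first and $t$ is high.

To see (F2), put $e=p_{j+1}-p_j$. Then $e=2(\sin\psi,\cos\psi)$ with $0<\psi\le6N/X$. Since $|t_x|\le1201\rho$, we get $|\langle t,e\rangle-2t_y|<0.1$. Since $|p_j|=|p_{j+1}|$,
$$\langle t-p_j,e\rangle=2+\langle t,e\rangle,\qquad\langle t-p_{j+1},-e\rangle=2-\langle t,e\rangle .$$
The first expression is always positive. The second is positive for $t_y=0$ and negative for $t_y=6/5$. Now apply Lemma 3.1(i).

### 6.2 From a Partition to an Itinerary

**Lemma 6.2.** *If the 3-PARTITION instance is solvable, then $v=0$ is a valid translation.*

*Proof.* Handle the targets from right to left. As $T$ has no $\frac13$-link, no two targets conflict, by (F1) and Lemma 3.1(iii).

Handle the starts in the following order:

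1. the core;
2. the points $a_i$ of $G_1$ with $|i|\le k+2$;
3. the points $a_i$ of $G_2$ with $|i|\le k$;
4. the rest of $G_1$, and then the rest of $G_2$;
5. the upper spiral, and then the lower spiral.

Each gate is handled by nondecreasing $|i|$. Thus the core discs go to the core targets, each door goes to its key, and the other discs of steps 2 and 3 go to targets of height $0$.

*Different parts.* By Lemma 3.1(iii), a start does not conflict with a later start that is more than $1$ to its left. This leaves two cases.

- The moves of step 3 stay within $|y|\le2k+1$, whereas the remaining points of $G_1$ have $|y|>2k+5$.
- The moves out of the upper spiral have $y>0$ as long as $x\le-7X$, so they stay far from the lower spiral.

*The core.* Take the groups of the partition one after another. For each group, first move the upper $c_i$ points of each of its arcs, from top to bottom. They fill $B$ high targets. Then, for each of its items, move the lowest point of the arc, followed by the tail from right to left. They fill $B$ low targets.

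These moves are $(10N/X)$-flat. By Lemma 3.1(ii), a conflict requires a height difference of less than $3$, so it can occur only within one item. Consecutive points of an arc do not conflict, by (F2). In every other case the later point is a tail point at least $2$ to the left, and Lemma 3.1(iii) applies.

*The gates.* By Lemma 3.1(ii), only consecutive points of a gate can conflict. A door moves horizontally, perpendicular to its neighbors. For $i\ge1$, the target of $a_i$ is at least $1$ lower than $a_i$ and at most $\Gamma$ to its right. So the move vector $d$ satisfies
$$\langle d,a_{i+1}-a_i\rangle\le2(\Gamma\sin\eta-\cos\eta)<0,$$
and there is no conflict. The case $i\le-1$ is symmetric.

*A spiral.* Rotate the coordinates so that the $x$-axis points from the center of the spiral to the origin. Every move vector out of this spiral is within $45\rho$ of $(\sqrt{65}X,0)$, so the moves are $\theta$-flat for $\theta=6\rho/X$.

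By Lemma 5.3, a $\theta$-link would consist of consecutive points of one fence. These fences have $\eta=1/(5000\rho^2)<\rho/(2X)$, so the facing direction of that fence would have slope at most $7\rho/X$ in absolute value. All such fences were deleted. Hence handling the spiral from right to left, in the rotated coordinates, causes no conflict. ∎

### 6.3 From an Itinerary to a Partition

**Lemma 6.3.** *If some translation $v$ with $|v|\le k^2/160$ is valid, then the 3-PARTITION instance is solvable.*

*Proof.* Fix a valid itinerary from $S$ to $T+v$.

*Step 1: $|v|\le1200\rho$.* The set $T+v$ lies within $\rho$ of $v$, and $|v-o^\pm|\le k^2/80=\mu\rho/4$. In each spiral, the fence that Lemma 5.3 provides for $z=v$ must have been deleted, by Lemma 5.2.

The line through $o^\pm$ and the origin is $x\pm8y=0$. The distance from $v$ to this line is therefore at most
$$\Big(\frac{7\rho}X+\frac4\mu\Big)|v-o^\pm|\le\frac{8\rho}X(|v|+9X).$$
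It follows that
$$|v|\le\max_\pm|v_x\pm8v_y|\le\sqrt{65}\cdot\frac{8\rho}X(|v|+9X)\le\frac{|v|}2+600\rho .$$

*Step 2: $v_y=0$.* By Step 1, $T+v$ lies in the shadows of both gates. By Lemma 5.2, the first disc to leave $G_1$ goes to a target of height $1/10$, and the first disc to leave $G_2$ goes to a target of height $3/10$. So two points of $T$ differ in height by exactly $2/10$.

Ten times the height of a point of $T$ is an integer congruent to $0$, $1$ or $3$ modulo $12$. The residues $1$ and $3$ occur only at the first and second key, respectively. A difference of $2$ can therefore arise only from the two keys. Hence $v_y=0$, and no disc leaves either gate before a key is filled.

*Step 3: the first $N$ moves take the core to the core targets.* Every target $t'$ other than the rightmost one has a *parent* $t=t'+(2,\delta)$ with $|\delta|\le6/5$. By (F1), the move into $t$ passes through a point $t-(2,2\sigma)$ with $|\sigma|\le1/3$. This point is within $6/5+2/3<2$ of $t'$. So parents are filled before their children, and the first $N$ moves fill the core targets from right to left.

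During these moves both gates are intact, by Step 2. A segment from a spiral to $T+v$ reaches $x=-2X$ at a height of at most $0.3X$ in absolute value. It therefore crosses the polygonal path through $G_1$, and is blocked. So the first $N$ moves are exactly those of the $N$ core discs.

*Step 4: the partition.* By (F2), each arc is handled from top to bottom, and its upper $c_i$ discs go to high targets. These discs use up all $mB$ high targets. By Lemma 3.1(i), a tail disc leaves only after its right neighbor. So the other $c_i$ discs of the item go to low targets, and they do so only after its upper $c_i$ discs have left.

Consider the first $2B$ moves, and let $A$ be the set of items that supply a low target during these moves. Each of them has already supplied $c_i$ high targets, so $\sum_{i\in A}c_i\le B$. Together they supply $B$ low targets, so $\sum_{i\in A}c_i\ge B$. Thus equality holds, the items of $A$ are exhausted, and no other item has been touched. Repeating the argument for each subsequent round of $2B$ moves yields the partition. ∎

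*Proof of Theorem 6.1.* An itinerary can be checked in polynomial time, so UST is in NP. By Lemmas 6.2 and 6.3, $v=0$ is valid exactly when the 3-PARTITION instance is solvable. Hence UST is NP-complete.

For the second claim, take $k=400\lceil CN^{1/\varepsilon}\rceil$. If the instance is solvable, then $\mathrm{OPT}\le9X=O(Nk)$. Otherwise every valid translation has length more than $k^2/160$, so
$$\mathrm{OPT}\ge\tfrac12\big(k^2/160-9X-\rho\big)=\Omega(k^2).$$
The ratio between the two bounds is $\Omega(k/N)=\Omega(k^{1-\varepsilon})$. For large $N$ this exceeds $k^{1-2\varepsilon}\ge n^{1/2-\varepsilon}$. ∎

**Remark.** The same gap applies to the other objectives of [9]. Measured from the placement in which the two smallest enclosing discs are concentric, the shortest valid translation has length $O(X)$ in the solvable case and $\Omega(k^2)$ otherwise. The smallest bounding rectangle has area $O(X^2)$ in the solvable case. Otherwise its area is $\Omega(k^2X)$, since one side has length $\Omega(k^2)$ and both have length at least $X$.

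## 7 Conclusion

For unlabeled discs that move once each along straight lines, the worst-case ratio between the required radius and the radii of the configurations lies between $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$. Both bounds also hold when rotations are allowed. For translations, the exponent $1/2$ is also the threshold of polynomial-time approximability, unless P = NP.

Several questions remain. We do not know whether the logarithmic factor can be removed. Our lower bound uses dense configurations, and it is conceivable that $\mathrm{OPT}=O(r+n)$ always holds. Our approximation guarantee concerns only the enclosing disc, and our hardness proof does not cover arbitrary rigid motions of the target configuration.
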